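\documentclass{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{remk}[thm]{Remark}
\newtheorem{constr}[thm]{Construction}
\newtheorem{notat}[thm]{Notation}
\newtheorem{terminology}[thm]{Terminology}

\newcommand{\Mon}{\operatorname{Mon}}
\newcommand{\m}{\mathfrak{m}}

\title[Persistence of linear quotients]{Linear quotients of powers of edge ideals persist up to a bounded truncation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $I$ be a quadratic monomial ideal such that $I^q$ has linear quotients. We prove that $\m^{2q-2}I^s$ has linear quotients for every $s\geq q$, where $\m$ is the homogeneous maximal ideal. This establishes a conjecture of Erey, Faridi, H\`a, Hibi, Kara, and Morey up to a truncation that depends neither on the ideal nor on $s$. For gap-free, locally linear graphs no truncation is needed: we show that all powers of their edge ideals from the square onward have linear quotients. This class contains the anticycles and all gap-free, cricket-free graphs. We also show that the refined conjecture on efficient orderings fails for every $q$.
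\end{abstract}

\maketitle

\section{Introduction}

It is now known exactly which powers of an edge ideal have linear resolutions. Nevo and Peeva \cite{NP} conjectured that all high powers do whenever the graph is gap-free, and this was recently proved by Dupont Garc\'ia \cite{DG} and by H\`a \cite{Ha}. In fact $\operatorname{reg}I^s=\max\{2s,\operatorname{reg}I+s-1\}$ for such graphs \cite{DG}, so once one power has a linear resolution, all later powers do. Much less is known about the following combinatorial strengthening, which is due to Herzog and Takayama \cite{HT}.

\begin{defn}
A monomial ideal of $P=\mathsf{k}[x_1,\dots,x_n]$ has \emph{linear quotients} if its minimal monomial generators can be listed as $M_1,\dots,M_r$ so that $(M_1,\dots,M_{i-1}):(M_i)$ is generated by variables for all $i\geq2$.
\end{defn}

For first powers the two notions agree.

\begin{thm}[{\cite[Theorem 3.2]{HHZ}}]\label{HHZ}
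A quadratic monomial ideal has a linear resolution if and only if it has linear quotients.
\end{thm}

All powers of such an ideal also have linear quotients \cite[Theorems 10.1.9 and 10.2.5]{HH}, and Basser, Diethorn, Miranda, and Stinson-Maas \cite[Theorem 3.11]{BDMS} found explicit orderings for them. The analogous statement for cubic ideals is false \cite[Example 4.3]{CH}. For edge ideals, Erey, Faridi, H\`a, Hibi, Kara, and Morey predicted that it holds starting from any power.

\begin{conj}[{\cite[Conjecture 1.2]{EFHHKM}}]\label{conj}
If $I(G)^q$ has linear quotients, then $I(G)^s$ has linear quotients for all $s\geq q$.
\end{conj}

Two general results bear on this conjecture. In \cite{EFHHKM} the conclusion is obtained when the second through seventh powers admit orderings of a special form. Chau \cite{Chau} proved that for gap-free $G$ the ideal $I(G)^s$ has linear quotients once $s$ reaches a threshold $q_0(G)$. This threshold is unbounded as $G$ varies, and the exponents between $q$ and $q_0(G)$ are left open.

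Our main result covers all of these exponents, for every graph and with no condition on the given ordering. Let $\m=(x_1,\dots,x_n)$. For an ideal $J$ generated in degree $d$, the product $\m^cJ$ is the truncation of $J$ in degree $d+c$.

\begin{thm}\label{intro}
Let $I$ be a quadratic monomial ideal such that $I^q$ has linear quotients. Then $\m^{2q-2}I^s$ has linear quotients for every $s\geq q$.
\end{thm}

For $q=1$ this is the known result recalled above. For $q\geq2$ we have not been able to remove the factor $\m^{2q-2}$ in general, so Conjecture \ref{conj} itself remains open. The point of the theorem is that the loss is independent of the graph, the number of variables, and $s$. Having a linear resolution does not by itself bound the truncation needed for linear quotients; see Remark \ref{unbounded}.

Theorem \ref{main} is more precise. It bounds the loss in terms of the first $q-1$ powers of the ideals $I(G\setminus N[v])$. This suggests considering the \emph{locally linear} graphs of Banerjee, Beyarslan, and H\`a \cite{BBH}, for which these ideals have linear resolutions. It is shown in \cite{BBH} that the second and higher powers of the edge ideal of a gap-free, locally linear graph have linear resolutions. We prove in Theorem \ref{loclin} that they have linear quotients. This includes the theorem on anticycles in \cite[Theorem 5.5]{BDMS}, and it strengthens the theorems of Nevo \cite{Nevo} on claw-free graphs and of Banerjee \cite{Ban} on cricket-free graphs. Other families with linear quotients from the square onward appear in \cite{EFHHKM,EHHKM}.

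Our proofs treat products of edges as matchings in a parallelization of the graph, as in \cite{MMV} and \cite{Chau}, and the alternating paths we use are Banerjee's even-connections \cite{Ban}. The new ingredient is a decomposition of the colon ideal $I^{j+1}:U$, where $U$ is a product of $j$ edges. Each piece either determines one more edge of a factorization, or lives on a set of variables on which $U$ has no effect.

The paper is organized as follows. Section 2 restates linear quotients of truncations in terms of partitions of sets of monomials. Section 3 gives the decomposition, in Construction \ref{step}, and proves Theorem \ref{intro}. Section 4 treats locally linear graphs. In Section 5 we show that the explicit ordering proposed in \cite[Conjecture 4.1]{EFHHKM} fails for every $q$; the case $q>1$ was left open in \cite[Remark 3.6]{BDMS}.

\section{Preliminaries}

In this section we fix notation and introduce the partitions used in our proofs. Let $G$ be a graph on $V=\{x_1,\dots,x_n\}$, with loops allowed unless we say that $G$ is simple. Let $I=I(G)\subseteq P$ be the corresponding quadratic monomial ideal. We write $N(v)$ for the set of neighbors of $v$, and $N[v]=N(v)\cup\{v\}$. A vertex $v$ is \emph{isolated} if $N(v)=\emptyset$. A \emph{gap} is a pair of disjoint edges, possibly loops, with no edge joining them.

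\begin{notat}
For $W\subseteq V$, let $\Mon(W)$ be the set of monomials in the variables of $W$, including $1$. The \emph{factors} of a monomial are its variables, counted with multiplicity. For a monomial $M$, the simple graph $G_M$ has one vertex for each factor of $M$, and two distinct factors are adjacent when their product lies in $I$. Let $\nu(M)$ be the matching number of $G_M$, so that
\[
M\in I^s\iff \nu(M)\geq s.
\]
Finally, $I_v\subseteq P$ denotes the ideal generated by the edges of $G\setminus N[v]$.
\end{notat}

If $G$ is gap-free, then so is every $G_M$. Indeed, two disjoint edges of $G_M$ come from edges of $G$ that either meet or are joined by an edge, and in both cases they are joined in $G_M$. The next fact is well known for simple graphs \cite{NP}.

\begin{lemma}\label{gapfree}
If $I^q$ has linear quotients for some $q\geq 1$, then $G$ is gap-free.
\end{lemma}

\begin{proof}
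Suppose that $e$ and $f$ form a gap. The generators of $I^q$ supported on $e\cup f$ inherit a linear quotient ordering. So each of them, except the first, arises from an earlier one by exchanging a single factor. Each has even degree in the variables of $e$, so this degree is the same for all of them. This is false for $e^q$ and $f^q$.
\end{proof}

We use the following set-theoretic form of a prime filtration.

\begin{defn}
An ordered partition $\mathcal X=\mathcal X_1\sqcup\dots\sqcup\mathcal X_r$ of a set of monomials is \emph{admissible} if, whenever an element of $\mathcal X_i$ divides an element of $\mathcal X_j$, we have $j\leq i$. Empty parts are ignored. A \emph{box} is a set $B\Mon(W)$, and the monomial $B$ is its \emph{base}. A \emph{box filtration of degree at most $d$} is an admissible partition into boxes whose bases have degree at most $d$.
\end{defn}

Admissibility is preserved when all parts are intersected with a fixed set, and when one part is replaced by an admissible partition of it. We use these two facts without comment.

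If $X=\{y_1,\dots,y_t\}\subseteq W$, then the monomials of $\Mon(W)$ with a factor in $X$ have the box filtration
\[
y_i\Mon(W\setminus\{y_1,\dots,y_{i-1}\}),\qquad i=1,\dots,t.
\]
We call this \emph{splitting by the first factor in $X$}.

\begin{lemma}\label{colon}
Suppose that $\mathcal X$ has a box filtration of degree at most $d$. Then so does
\[
\{M\in\Mon(W) : UM\in\mathcal X\},
\]
for every monomial $U$ and every $W\subseteq V$. When $U=1$, its bases can be taken among the original ones.
\end{lemma}

\begin{proof}
The preimages of the boxes form an admissible partition. Comparing exponents shows that the preimage of $B\Mon(W')$ is either empty or equal to $(B/\gcd(B,U))\Mon(W\cap W')$.
\end{proof}

The next statement is a variant of the result of Soleyman Jahan and Zheng \cite{JZ} that multiplication by $\m$ preserves linear quotients.

\begin{prop}\label{dictionary}
Let $J$ be a monomial ideal generated in degree $d$, and let $c\geq0$. Then $\m^cJ$ has linear quotients if and only if the monomials of $J$ have a box filtration of degree at most $d+c$.
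\end{prop}

\begin{proof}
Let $M_1,\dots,M_r$ be a linear quotient ordering of $\m^cJ$, and let $W_i$ be the set of variables outside the $i$th colon ideal. The monomials of $(M_1,\dots,M_i)$ not in $(M_1,\dots,M_{i-1})$ form the box $M_i\Mon(W_i)$. After these boxes, list the finitely many remaining monomials of $J$ as one-element boxes, by decreasing degree. This is the required filtration.

Conversely, start with such a filtration. If a box $B\Mon(W)$ has $\deg B<d+c$, discard $B$ and split the remaining monomials $BM$ by the first factor of $M$ in $W$. Repeating this gives a box filtration $B_i\Mon(W_i)$ of the monomials of $\m^cJ$ in which every base has degree $d+c$. The bases are then the minimal generators of $\m^cJ$. By admissibility, the first $i$ boxes consist of the monomials of $(B_1,\dots,B_i)$. Hence $(B_1,\dots,B_{i-1}):(B_i)$ is generated by $V\setminus W_i$.
\end{proof}

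\begin{defn}
For $J$ as above, the \emph{defect} $\delta(J)$ is the infimum of the integers $c\geq0$ such that $\m^cJ$ has linear quotients. We set $\delta(0)=0$.
\end{defn}

By Proposition \ref{dictionary}, the ideal $\m^cJ$ has linear quotients for every $c\geq\delta(J)$.

\begin{remk}\label{unbounded}
The defect is unbounded among ideals with linear resolutions. Let $\Gamma$ triangulate a homology $d$-sphere that is not simply connected, with $d\geq3$. Let $J$ be generated by the squarefree monomials complementary to its facets. By Alexander duality \cite[Chapter 8]{HH}, $J$ has a linear resolution over every field. If $\m^cJ$ has linear quotients, then so does the ideal of its squarefree generators, and the $(d-c)$-skeleton of $\Gamma$ is shellable. This is impossible for $d-c\geq2$, since that skeleton is not simply connected. Thus $\delta(J)\geq d-1$.
\end{remk}

\section{Higher powers of an ideal with a power having linear quotients}

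In this section we prove Theorem \ref{intro}. Throughout, $G$ is gap-free. We will use Berge's theorem \cite{Berge} that a matching is maximum if and only if it has no augmenting path.

\begin{terminology}\label{term}
Let $U$ be a product of $j\geq0$ edges, and fix a perfect matching $\mathcal M$ of $G_U$. For $W\subseteq V$, put
\[
\mathcal H(U,W)=\{M\in\Mon(W) : \nu(UM)>j\}.
\]
An \emph{augmenting pair} is a quadratic monomial $yy'$ with $\nu(Uyy')=j+1$. We allow $y=y'$. By Berge's theorem, $M\in\Mon(W)$ lies in $\mathcal H(U,W)$ exactly when it is divisible by an augmenting pair.

A \emph{matched path} is a path $p_1,\dots,p_{2r}$ in $G_U$, with $r\geq1$, such that $p_{2i-1}p_{2i}\in\mathcal M$ for all $i$. For a vertex $w$ of $G_U$, let $D(w)$ be the set of last vertices of matched paths starting at $w$. It contains the $\mathcal M$-partner of $w$.

A variable is \emph{adjacent} to a vertex of $G_U$ if their product lies in $I$. We call $yy'$ an \emph{indirect pair} if $y$ is adjacent to some vertex $w$ of $G_U$ and $y'$ is adjacent to a vertex of $D(w)$. Thus the augmenting pairs are the edges of $G$ together with the indirect pairs. We say that $U$ is \emph{inert on} $W$ if $\Mon(W)$ contains no indirect pair.
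\end{terminology}

\begin{lemma}\label{inert}
Suppose that $U$ is inert on $W$.
\begin{itemize}
\item[(a)] We have $\nu(UM)=j+\nu(M)$ for all $M\in\Mon(W)$.
\item[(b)] If $j\geq1$, then $W\cap N(v)=\emptyset$ for some non-isolated vertex $v$.
\end{itemize}
\end{lemma}

\begin{proof}
For (a), let $\mathcal M'$ be a maximum matching of $G_M$, and suppose that $\mathcal M\cup\mathcal M'$ has an augmenting path in $G_{UM}$. The ends of this path lie in $G_M$, but the whole path does not. A maximal segment of it inside $G_U$ is a matched path. The two vertices flanking that segment give an indirect pair in $\Mon(W)$, a contradiction.

For (b), take any edge of $\mathcal M$. If both of its ends were adjacent to variables of $W$, we would again have an indirect pair.
\end{proof}

The next lemma is the key step. An extremal choice of a single vertex of $G_U$ controls all indirect pairs.

\begin{lemma}\label{key}
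Suppose that some vertex of $G_U$ is adjacent to a variable of $W$. Among all such vertices, choose $w$ with $|D(w)|$ as large as possible, and set
\begin{align*}
X&=\{x\in W : x\text{ is adjacent to }w\},\\
Y&=\{y\in W : y\text{ is adjacent to a vertex of }D(w)\},\\
F&=W\setminus(X\cup Y).
\end{align*}
Then the following hold:
\begin{itemize}
\item[(a)] $xy$ is an augmenting pair for all $x\in X$ and $y\in Y$;
\item[(b)] $U$ is inert on $W\setminus Y$;
\item[(c)] $\mathcal H(U,F)=\emptyset$.
\end{itemize}
\end{lemma}

\begin{proof}
Statement (a) holds because $xy$ is an indirect pair. Let $t$ be the $\mathcal M$-partner of $w$.

Suppose that (b) fails. Then there is a matched path $p_1,\dots,p_{2r}$ each of whose ends is adjacent to a variable of $W\setminus Y$. In particular, $p_1,p_{2r}\notin D(w)$.

We claim that no matched path starting at $w$ contains any $p_k$. Otherwise, follow such a path up to the first $p_k$ that it contains. The set $\{p_1,\dots,p_{2r}\}$ is a union of edges of $\mathcal M$, so either $p_k=w$ or $p_k$ is reached by an edge outside $\mathcal M$. Now continue through $p_{k+1},\dots,p_{2r}$ if $k$ is odd, and through $p_{k-1},\dots,p_1$ if $k$ is even. The result is a matched path from $w$ to $p_{2r}$ or to $p_1$, which is impossible. This proves the claim.

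By the claim, the edges $wt$ and $p_1p_2$ are disjoint. Also $t$ is adjacent to neither $p_1$ nor $p_2$, since otherwise $w,t,p_1,p_2$ or $w,t,p_2,p_1$ would be a matched path. As $G_U$ is gap-free, $w$ is adjacent to $p_1$ or to $p_2$.

If $w$ is adjacent to $p_2$, the claim lets us put $p_1,p_2$ in front of any matched path starting at $w$. Hence
\[
D(p_1)\supseteq D(w)\cup\{p_2\}.
\]
If $w$ is adjacent to $p_1$, we put $p_{2r},\dots,p_1$ in front instead, and obtain
\[
D(p_{2r})\supseteq D(w)\cup\{p_1\}.
\]
By the claim, $p_1,p_2\notin D(w)$. Both $p_1$ and $p_{2r}$ are adjacent to variables of $W$, so either inclusion contradicts the choice of $w$. This proves (b).

By (b), an augmenting pair $yy'\in\Mon(F)$ would be an edge of $G$. Neither $y$ nor $y'$ is adjacent to $w$ or to $t$, so $yy'$ and $wt$ would form a gap in $G_{Uyy'}$. This proves (c).
\end{proof}

\begin{constr}\label{step}
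We define an ordered partition of $\mathcal H(U,W)$ by recursion on $|W|$. If no vertex of $G_U$ is adjacent to a variable of $W$, the partition has a single part. Otherwise, take $X$, $Y$, and $F$ as in Lemma \ref{key}, and list the following sets in order:
\begin{itemize}
\item[(1)] the monomials of $\Mon(W)$ divisible by some $xy$ with $x\in X$ and $y\in Y$;
\item[(2)] the sets $z\Mon(F)\cap\mathcal H(U,W)$, one for each $z\in X\cap Y$;
\item[(3)] the set $\mathcal H(U,W\setminus Y)$;
\item[(4)] the set $\mathcal H(U,W\setminus X)$.
\end{itemize}
We then refine these sets as follows. Order $X$ with the elements of $X\setminus Y$ first. Split the monomials $M$ in (1) by their first factor $x$ in $X$, and then by the first factor of $M/x$ in $Y$. Split the monomials $zM$ in (2) by the first factor $y$ of $M$ for which $zy$ is an augmenting pair. Keep (3) as one part. Partition (4) recursively, which is possible because $X\neq\emptyset$.
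\end{constr}

\begin{ex}
Let $G$ be the cycle $x_1,\dots,x_5$, and take $U=x_1x_2$ and $W=V$. With $w=x_1$ we get $X=\{x_2,x_5\}$, $Y=\{x_1,x_3\}$, and $F=\{x_4\}$. The set (1) splits into four boxes, with bases $x_1x_2$, $x_2x_3$, $x_1x_5$, and $x_3x_5$. There are no sets of type (2). The sets (3) and (4) are $x_4x_5\Mon(\{x_2,x_4,x_5\})$ and $x_3x_4\Mon(\{x_1,x_3,x_4\})$.
\end{ex}

\begin{lemma}\label{parts}
Construction \ref{step} gives an admissible partition of $\mathcal H(U,W)$. Each part has one of the following forms, for some $W'\subseteq W$:
\begin{itemize}
\item[(i)] a box $B\Mon(W')$, where $B$ is an augmenting pair;
\item[(ii)] a set $\mathcal H(U,W')$, where $U$ is inert on $W'$.
\end{itemize}
\end{lemma}

\begin{proof}
If no vertex of $G_U$ is adjacent to a variable of $W$, the single part has form (ii). So assume otherwise.

By Lemma \ref{key}(a), the set (1) lies in $\mathcal H(U,W)$. Consider a monomial of $\mathcal H(U,W)$ outside (1). If it has no factor in $Y$, it lies in (3). If it has no factor in $X$, it lies in (4). These two cases exclude each other by Lemma \ref{key}(c). In the remaining case it has exactly one factor in $X\cup Y$, and that factor belongs to $X\cap Y$, so it lies in exactly one set of type (2). Thus we have a partition.

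Within $\mathcal H(U,W)$, the set (1) is closed under multiples, while (3) and (4) are closed under divisors. A multiple of an element of a set of type (2) lies in that same set or in (1). Hence the partition is admissible.

It remains to check the refinements. Let $M\in\Mon(W)$ have first factor $x$ in $X$. Then $M$ lies in (1) if and only if $M/x$ has a factor in $Y$. This is clear when $x\notin Y$. When $x\in Y$, our ordering of $X$ forces all factors of $M$ in $X$ to lie in $Y$, and both conditions say that $M$ has at least two factors in $Y$. So (1) is split into boxes of form (i).

By Lemma \ref{key}(c), a monomial $zM$ with $M\in\Mon(F)$ lies in $\mathcal H(U,W)$ if and only if $zy$ is an augmenting pair for some factor $y$ of $M$. So the sets of type (2) are also split into boxes of form (i). The set (3) has form (ii) by Lemma \ref{key}(b), and induction on $|W|$ applies to (4).
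\end{proof}

We also need a bound for the low powers of the ideals $I_v$.

\begin{lemma}\label{low}
Suppose that $I^q$ has linear quotients. Then $\delta(I_v^k)\leq 2(q-k)$ for every non-isolated vertex $v$ and all $1\leq k<q$.
\end{lemma}

\begin{proof}
If $v$ has a loop, then $I_v=0$ because $G$ is gap-free. Otherwise choose $w\in N(v)$, and put $U=(vw)^{q-k}$ and $W=V\setminus N[v]$.

Let $M\in\Mon(W)$. Deleting the $q-k$ copies of $w$ from $G_{UM}$ leaves $G_M$ together with isolated vertices. Hence $\nu(UM)=q-k+\nu(M)$. In other words, $M\in I_v^k$ if and only if $UM\in I^q$.

By Proposition \ref{dictionary} and Lemma \ref{colon}, the monomials of $I_v^k$ in $\Mon(W)$ have a box filtration of degree at most $2q$. Multiplying every box by $\Mon(N[v])$ gives such a filtration for all monomials of $I_v^k$. Now apply Proposition \ref{dictionary} again.
\end{proof}

\begin{thm}\label{main}
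Let $I=I(G)$ be a quadratic monomial ideal such that $I^q$ has linear quotients. Set
\[
\lambda=\max\big(\{0\}\cup\{\delta(I_v^k) : v\text{ is non-isolated and }1\leq k<q\}\big).
\]
Then $\delta(I^s)\leq\lambda\leq 2q-2$ for every $s\geq q$.
\end{thm}

\begin{proof}
The graph $G$ is gap-free by Lemma \ref{gapfree}, and $\lambda\leq2q-2$ by Lemma \ref{low}. Fix $s\geq q$. For a product $U$ of $j\leq s$ edges and a set $W\subseteq V$, put $\rho=s-j$ and
\[
\mathcal R(U,W)=\{M\in\Mon(W) : \nu(UM)\geq s\}.
\]
We prove by induction on $\rho$ that $\mathcal R(U,W)$ has a box filtration of degree at most $2\rho+\lambda$. The case $U=1$, $W=V$ then gives the theorem by Proposition \ref{dictionary}.

If $\rho=0$, then $\mathcal R(U,W)=\Mon(W)$ is a single box. Let $\rho\geq1$. Then $\mathcal R(U,W)\subseteq\mathcal H(U,W)$, so it suffices to treat the intersection $\mathcal X$ of $\mathcal R(U,W)$ with each part in Lemma \ref{parts}. There are three cases.\smallskip

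\noindent\textbf{Case 1:} The part is a box $B\Mon(W')$ of form (i). Then $UB$ is a product of $j+1$ edges, and $\mathcal X=B\cdot\mathcal R(UB,W')$. By induction, $\mathcal X$ has a box filtration of degree at most $2+2(\rho-1)+\lambda$.\smallskip

In the other two cases the part is $\mathcal H(U,W')$ with $U$ inert on $W'$. Lemma \ref{inert}(a) then gives
\[
\mathcal X=\{M\in\Mon(W') : \nu(M)\geq\rho\}.
\]

\noindent\textbf{Case 2:} The part has form (ii) and $\rho\geq q$. Then $\mathcal X$ is contained in the set of monomials of $I^q$ in $\Mon(W')$. By Proposition \ref{dictionary} and Lemma \ref{colon}, that set has a box filtration of degree at most $2q$. Let $B\Mon(W'')$ be one of its boxes. The base $B$ lies in $I^q$ and has degree at most $2q$, so it is a product of $q$ edges. Therefore $UB$ is a product of $j+q\leq s$ edges, and
\[
\mathcal X\cap B\Mon(W'')=B\cdot\mathcal R(UB,W'').
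\]
By induction, this set has a box filtration of degree at most $2q+2(\rho-q)+\lambda$. Concatenating these filtrations gives one for $\mathcal X$.\smallskip

\noindent\textbf{Case 3:} The part has form (ii) and $\rho<q$. Since $s\geq q$, we have $j\geq1$. By Lemma \ref{inert}(b) there is a non-isolated vertex $v$ with $W'\cap N(v)=\emptyset$. Every edge inside $W'$ then avoids $N[v]$, so $\mathcal X$ is the set of monomials of $I_v^\rho$ in $\Mon(W')$. By Proposition \ref{dictionary} and Lemma \ref{colon}, it has a box filtration of degree at most $2\rho+\delta(I_v^\rho)\leq2\rho+\lambda$.
\end{proof}

Theorem \ref{intro} follows. The loss does not grow with $s$ because Cases 1 and 2 cost nothing, and Case 3 ends the recursion.

\begin{cor}\label{square}
If $I^2$ has linear quotients, then so does $\m^2I^s$ for all $s\geq2$. If in addition $I_v$ is zero or has a linear resolution for every non-isolated vertex $v$, then $I^s$ has linear quotients for all $s\geq2$.
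\end{cor}

\begin{proof}
Apply Theorem \ref{main} with $q=2$. Under the additional hypothesis, $\lambda=0$ by Theorem \ref{HHZ}.
\end{proof}

\section{Powers of edge ideals of locally linear graphs}

In this section we show that, for gap-free simple graphs, the additional hypothesis of Corollary \ref{square} already forces $I^2$ to have linear quotients.

Call a simple graph $G$ \emph{locally linear} if $I_v$ is zero or has a linear resolution for every non-isolated vertex $v$. By Fr\"oberg's theorem \cite{Fro}, this means that the complement of each such $G\setminus N[v]$ is chordal. In particular, the property passes to induced subgraphs.

Throughout the section, $G$ is simple, gap-free, and locally linear. A monomial is \emph{independent} if it is not in $I$. We often use gap-freeness in the following form: the vertices adjacent to neither end of a given edge form an independent set.

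A vertex is \emph{simplicial} if its neighbors form a clique. By Dirac's theorem \cite{Dirac}, a chordal graph is complete or has two nonadjacent simplicial vertices. We need the following standard consequence:
\begin{equation}\tag{$*$}
\text{in a chordal graph, a vertex $z$ that has a non-neighbor has a simplicial non-neighbor.}
\end{equation}
To see this, delete $z$ and its neighbors, and let $C$ be a component of what remains. The neighbors of $z$ adjacent to $C$ form a clique $K$, since otherwise there is an induced cycle of length at least four through $z$ and $C$. By Dirac's theorem, the graph induced on $C\cup K$ has a simplicial vertex in $C$. That vertex is simplicial in the whole graph.

\begin{lemma}\label{chordal}
Let $y$ be a non-isolated vertex, let $z$ be any vertex, and let $W\subseteq V\setminus N(y)$. The independent monomials of $\Mon(W)$ with a factor in $N(z)$ have a box filtration of degree at most $1$.
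\end{lemma}

\begin{proof}
Let $\Gamma$ be the complement of the graph induced on $W\cup\{z\}$. The complement of $G\setminus N(y)$ is a cone over that of $G\setminus N[y]$, so it is chordal. Hence $\Gamma$ is chordal if $z\notin N(y)$. If $z\in N(y)$, then $z$ is simplicial in $\Gamma$ by gap-freeness, and $\Gamma$ is again chordal.

If $W\cap N(z)=\emptyset$, there is nothing to prove. Otherwise $(*)$ provides a vertex $x\in W\cap N(z)$ that is simplicial in $\Gamma$. The independent monomials of $\Mon(W)$ divisible by $x$ then form the box $x\Mon(W\setminus N(x))$. List this box first, and apply induction to $W\setminus\{x\}$.
\end{proof}

\begin{prop}\label{base}
The ideal $I^2$ has linear quotients.
\end{prop}

\begin{proof}
By induction on $|V|$, we construct a box filtration of degree at most $4$ for the monomials of $I^2$. Fix $v\in V$, and put $A=N(v)$ and $V'=V\setminus\{v\}$. As in \cite{Chau}, we sort first by the exponent of $v$.

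For $h=0,1,2$, let $\mathcal Z_h$ be the set of $M\in\Mon(V')$ for which $h$ is the least exponent with $v^hM\in I^2$. The sets $v^h\mathcal Z_h\Mon(\{v\})$, in order of increasing $h$, form an admissible partition of the monomials of $I^2$. So it suffices to find a box filtration of $\mathcal Z_h$ of degree at most $4-h$. For $h=0$ this is the induction hypothesis.\smallskip

\noindent\textbf{Case 1:} Let $h=2$. A monomial $M$ lies in $\mathcal Z_2$ if and only if it has at least two factors in $A$ and $\nu(vM)\leq1$.

Suppose that such an $M$ is not independent. Every edge of $G_M$ must contain all factors of $M$ in $A$. So there are exactly two such factors $y,y'$, and they form the only edge of $G_M$. By gap-freeness, the non-independent elements of $\mathcal Z_2$ therefore make up the boxes
\[
yy'\Mon\big(V'\setminus(A\cup N(y)\cup N(y'))\big),
\]
one for each edge $yy'$ inside $A$. Each box is closed under multiples within $\mathcal Z_2$, and we list these boxes first.

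Split the independent elements $M$ of $\mathcal Z_2$ by their first factor $y$ in $A$. Then $M/y$ ranges over the independent monomials of $\Mon(W)$ with a factor in $A$. Here $W$ is $V'\setminus N(y)$ with the elements of $A$ that precede $y$ removed. Lemma \ref{chordal} with $z=v$ gives bases of degree $2$.\smallskip

\noindent\textbf{Case 2:} Let $h=1$. A monomial $M$ lies in $\mathcal Z_1$ if and only if $\nu(M)=1$ and some edge of $G_M$ misses some factor of $M$ in $A$. Since $\nu(M)=1$, the edges of $G_M$ form a triangle or a star.

In the first situation, $M\in y_1y_2y_3\Mon(F)$, where $y_1,y_2,y_3$ is a triangle and $F$ is the independent set of vertices of $V'$ adjacent to no $y_i$. If some $y\in F$ lies in $A$, then gap-freeness applied to $vy$ and $y_1y_2$ shows that $y_1$ or $y_2$ lies in $A$. So this box lies in $\mathcal Z_1$ if the triangle meets $A$, and is disjoint from $\mathcal Z_1$ otherwise. These boxes are closed under multiples within $\mathcal Z_1$, and we list them first.

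The remaining elements of $\mathcal Z_1$ are the monomials $wL\in\Mon(V')$ in which $L$ is independent and has two distinct factors, one in $N(w)$ and the other in $A$. The center $w$ is unique unless $G_{wL}$ has a single edge. Among these monomials we define three kinds of sets.
\begin{itemize}
\item $\mathcal B_w$ consists of those $wL$ where $L$ has a factor in $A\cap N(w)$ and another factor in $N(w)$.
\item $\mathcal C_w$ consists of those $wL$ where $L$ has no factor in $A\cap N(w)$.
\item $\mathcal D_e$, for an edge $e$ inside $A$, consists of those $M$ where $e$ is the only edge of $G_M$.
\end{itemize}
If $\mathcal C_w\neq\emptyset$, then $w\in A$. Indeed, take factors $y\in N(w)$ and $y'\in A$ of $L$. The only possible edge joining $wy$ to $vy'$ is $vw$.

These sets partition the remaining elements. A monomial whose star has at least two edges and center $w$ lies in exactly one of $\mathcal B_w$ and $\mathcal C_w$. Suppose instead that $G_M$ has the single edge $ww'$. Then $M$ has another factor in $A$, so gap-freeness forces $w$ or $w'$ to lie in $A$. If both do, then $M$ lies only in $\mathcal D_{ww'}$. If only $w$ does, then $M$ lies only in $\mathcal C_w$.

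Each $\mathcal C_w$ and each $\mathcal D_e$ is closed under divisors within $\mathcal Z_1$. By uniqueness of the center, no element of $\mathcal B_w$ divides an element of $\mathcal B_{w'}$ for $w'\neq w$. So we obtain an admissible partition by listing the triangle boxes, then the sets $\mathcal B_w$, and then the sets $\mathcal C_w$ and $\mathcal D_e$. We refine these sets as follows.
\begin{itemize}
\item In $\mathcal B_w$, split by the first factor $y$ of $L$ in $A\cap N(w)$. Then $L/y$ ranges over the independent monomials that have a factor in $N(w)$ and are supported on a fixed subset of $V'\setminus N(y)$. Apply Lemma \ref{chordal} with $z=w$.
\item In $\mathcal C_w$, split by the first factor $y$ of $L$ in $N(w)\setminus A$. Then $L/y$ ranges over the independent monomials that have a factor in $A$ and are supported on a fixed subset of $V'\setminus(N(y)\cup(A\cap N(w)))$. Apply Lemma \ref{chordal} with $z=v$.
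\item The elements of $\mathcal D_{ww'}$ are the monomials $ww'L'$, where $L'\in\Mon(V'\setminus(N(w)\cup N(w')))$ has a factor in $A$. Split by the first such factor.
\end{itemize}
In each case the bases have degree $3$. Proposition \ref{dictionary} completes the proof.
\end{proof}

Proposition \ref{base} and Corollary \ref{square} together give the main result of this section.

\begin{thm}\label{loclin}
Let $G$ be a gap-free, locally linear simple graph. Then $I(G)^s$ has linear quotients for every $s\geq2$.
\end{thm}

Recall that a \emph{cricket} is a triangle with two pendant edges attached at the same vertex.

\begin{cor}
Let $G$ be a gap-free simple graph with no induced cricket. Then $I(G)^s$ has linear quotients for every $s\geq2$. In particular, this holds for gap-free, claw-free graphs and for anticycles on at least five vertices.
\end{cor}

\begin{proof}
We check that $G$ is locally linear. Let $vw$ be an edge, and suppose that the complement of $G\setminus N[v]$ has an induced cycle of length at least four. Its length is at least five, because $G$ is gap-free.

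The vertices of the cycle that are not adjacent to $w$ are independent in $G$. So there are at most two of them, and if there are two they are consecutive. Hence $w$ is adjacent to three consecutive vertices $c_1,c_2,c_3$ of the cycle. The edges of $G$ on $\{v,w,c_1,c_2,c_3\}$ are then exactly $wv$, $wc_1$, $wc_2$, $wc_3$, and $c_1c_3$. They form a cricket, a contradiction.

For the last sentence, note that a cricket contains an induced claw and that anticycles are claw-free.
\end{proof}

\section{Efficient orderings}

Conjecture \ref{conj} was accompanied by a proposed ordering. Let $u_1,\dots,u_r$ be a linear quotient ordering of $I(G)^q$, and number the edges $e_1,\dots,e_m$ in the order in which their $q$th powers appear. The \emph{efficient ordering} of $I(G)^{q+1}$ is
\[
u_1e_1,\dots,u_re_1,\ u_1e_2,\dots,u_re_2,\ \dots,\ u_1e_m,\dots,u_re_m,
\]
where only the first occurrence of each monomial is kept. According to \cite[Conjecture 4.1]{EFHHKM}, this is always a linear quotient ordering. A counterexample for $q=1$ is given in \cite[Example 3.5]{BDMS}. We observe that the same graph works for every $q$.

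\begin{prop}
For every $q\geq2$, there are a graph $G$ and a linear quotient ordering of $I(G)^q$ whose efficient ordering is not a linear quotient ordering of $I(G)^{q+1}$.
\end{prop}

\begin{proof}
Let $G$ have the edges
\[
e_1=x_1x_3,\quad e_2=x_1x_2,\quad e_3=x_3x_4,\quad e_4=x_1x_5,\quad e_5=x_3x_5,\quad e_6=x_5x_6.
\]
This list is a linear quotient ordering of $I(G)$, and the six monomials are algebraically independent. Order the generators of $I(G)^q$ so that $e^\alpha$ precedes $e^\beta$ when the last nonzero entry of $\alpha-\beta$ is negative. By \cite[Theorem 3.11]{BDMS}, this is a linear quotient ordering. Its pure powers appear in the order $e_1^q,\dots,e_6^q$. In the efficient ordering, each generator therefore lies in the block of the edge of least index in its factorization.

Let $M=e_2^qe_3$, which lies in the second block. The generator $e_1e_2^{q-1}e_6$ lies in the first block, so the colon ideal at $M$ contains $x_5x_6$.

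The only generator dividing $x_6M$ is $M$. The generators dividing $x_5M$ are $M$, $e_2^{q-1}e_3e_4$, and $e_2^qe_5$. The last two lie in the second block and come after $M$, because $e_2^{q-2}e_3e_4$ and $e_2^{q-1}e_5$ come after $e_2^{q-1}e_3$. So the colon ideal contains neither $x_5$ nor $x_6$, and it is not generated by variables.
\end{proof}

\end{document}
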